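\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rank}{Rank}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Integral thickness and approximate null-controllability]
{A short proof that integral thickness characterizes approximate
null-controllability with uniform cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{approximate null-controllability; integral thickness; weak
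observability; compactness; Ornstein--Uhlenbeck equations}
\subjclass[2020]{93B05, 93B07, 35H10}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alphonse and Martin: a non-autonomous
diffusive equation on $\R^n$ is approximately null-controllable with uniform
cost exactly when its moving control support is integrally thick. We bound the
value of the adjoint state at one point by weak compactness in a weighted space,
and integrate this bound over all points. No derivative estimate, decomposition
into good and bad cylinders, or Remez-type inequality is needed. The argument
also removes the assumption that the coefficients are analytic in time, and it
covers the hypoelliptic Ornstein--Uhlenbeck equations.
\end{abstract}

\maketitle

\section{Introduction}

For diffusive equations on the whole space, controllability depends on how
evenly the control support is spread. The heat equation on $\R^n$ is
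null-controllable from a fixed set if and only if this set is \emph{thick},
meaning that it fills a fixed proportion of every ball of some fixed radius
\cite{EV,WWZZ}. Thickness also governs the approximate null-controllability with
uniform cost of many other equations \cite{AM1}. Here the support is allowed to
move, and we consider
\begin{equation}\label{EQ}\tag{$E_{Q_t}$}
\left\{\begin{aligned}
&\partial_tf+Q_tD_x\cdot D_xf=h\,\one_{\omega(t)}
  &&\text{in }(0,T)\times\R^n,\\
&f(0,\cdot)=f_0\in L^2(\R^n),
\end{aligned}\right.
\end{equation}
where the $Q_t$ are real symmetric $n\times n$ matrices. Ornstein--Uhlenbeck
equations with a fixed control support take this form in coordinates that follow
the drift. The relevant geometric notion is the \emph{integral thickness
condition}
\begin{equation}\label{thick}
\exists r>0,\ \exists\gamma\in(0,1],\ \forall x\in\R^n,\qquad
\frac1T\int_0^T\Leb\big(\omega(t)\cap B(x,r)\big)\dd t\ge\gamma V_r.
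\end{equation}

Beauchard, Egidi and Pravda-Starov \cite{BEPS} showed that \eqref{thick} is
necessary for exact null-controllability. Sufficient conditions, which ask the
sets $\omega(t)$ themselves to be uniformly thick for a set of times of positive
measure, are given in \cite{BEPS,BGST,WZ}. Wang and Zhang \cite{WZ} recently
found that \eqref{thick} alone does not give exact null-controllability, even
for the heat equation on $\R$. What \eqref{thick} does characterize is
\emph{approximate null-controllability with uniform cost}. This is the main
theorem of Alphonse and Martin \cite[Theorem 2.1]{AM2}, proved when $Q_t$ is
analytic in $t$ and satisfies an ellipticity condition.

Their proof of sufficiency, the only one we know of, follows the scheme of
Kovrijkine \cite{Kov} in space-time. It estimates all the time and space
derivatives of the adjoint state, sorts cylinders into good and bad ones, and
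passes to uniform bounds on the good ones by Sobolev embedding. It then applies
a space-time Remez-type inequality derived from a theorem of Nazarov, Sodin and
Volberg \cite{NSV}. Analyticity in time is essential to that argument, and the
problem of relaxing it is raised in \cite[Remark 2.2]{AM2}.

We replace all these steps by the two lemmas of Sections \ref{sec:weight} and
\ref{sec:suff}. Apart from basic integration and Hilbert space theory, they use
the injectivity of the Fourier transform and the fact that a nonzero
real-analytic function on $\R^n$ vanishes only on a null set \cite{Mit}. We never
differentiate in time, so integrable coefficients are allowed. On the other
hand, the proof does not compute the cost. We do not recover the explicit bound
of \cite[Theorem 6.1]{AM2}, which is a separate statement, and we do not treat
fractional equations.

Several ingredients have precedents. The key lemma is a compactness--uniqueness
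argument, a classical method in control theory (see \cite{Ol} for its history).
Its closest antecedent is a remark of Jaye and Mitkovski
\cite[Remark 2.6]{JM}, who obtain by compactness a Remez-type bound for
quasi-analytic functions that is uniform over sets of given measure. In their
work, that bound is still combined with derivative estimates on good cubes.
Integrating a pointwise weighted inequality over translations is familiar from
the harmonic measure proof of the Logvinenko--Sereda theorem, see \cite{HJ}. The
necessity part and the duality are known, and are proved again for completeness.
What we add is the weighted one-point estimate \eqref{local}, which makes both
the derivative estimates and the selection of good cylinders unnecessary.

\subsubsection*{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner
product of $L^2(\R^n)$, $\Leb$ for the Lebesgue measure in any dimension, and
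$V_r=\Leb B(0,r)$. We set $D_x=-i\nabla_x$ and
$\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x$. For $z\in\mathbb C^n$ and
$y\in\R^n$, $z\cdot y=\sum_jz_jy_j$.

\section{Statement of the main results}

Fix $T>0$. A \emph{moving control support} is a family $(\omega(t))_{t\in[0,T]}$
of subsets of $\R^n$ such that
\[
\Omega=\{(t,x)\in(0,T)\times\R^n:x\in\omega(t)\}
\]
is measurable. Equation \eqref{EQ} is \emph{approximately null-controllable with
uniform cost} in time $T$ if, for each $\varepsilon>0$, there is $C>0$ such that
every $f_0\in L^2(\R^n)$ admits a control $h\in L^2(\Omega)$ for which the mild
solution satisfies
\begin{equation}\label{control}
\|f(T,\cdot)\|\le\varepsilon\|f_0\|
\qquad\text{and}\qquad
\|h\|_{L^2(\Omega)}^2\le C\|f_0\|^2.
\end{equation}

\subsection{Non-autonomous diffusive equations}
We assume that $t\mapsto Q_t$ is integrable on $(0,T)$ and that
\begin{equation}\label{H}\tag{$H$}
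A_t:=\int_t^TQ_s\dd s\quad\text{is positive definite for every }t\in[0,T).
\end{equation}
The Fourier multiplier $U_t=\exp(-A_tD_x\cdot D_x)$ is then a self-adjoint
contraction of $L^2(\R^n)$. For $t<T$, it is the convolution with the
probability density
\[
K_t(x)=(4\pi)^{-n/2}(\det A_t)^{-1/2}\,e^{-A_t^{-1}x\cdot x/4}.
\]
As in \cite{AM2}, the final state of the mild solution is by definition
\begin{equation}\label{mild}
f(T,\cdot)=U_0f_0+\int_0^TU_t\big(\one_{\omega(t)}h(t,\cdot)\big)\dd t.
\end{equation}

\begin{thm}\label{main}
Let $(Q_t)_{t\in(0,T)}$ be an integrable family of real symmetric matrices
satisfying \eqref{H}, and let $(\omega(t))_{t\in[0,T]}$ be a moving control
support. Then \eqref{EQ} is approximately null-controllable with uniform cost in
time $T$ if and only if \eqref{thick} holds.
\end{thm}

\begin{rk}
In \cite[Theorem 2.1]{AM2}, $Q_t$ is analytic in $t$ and
$A_t\xi\cdot\xi\ge c(T-t)^k|\xi|^2$ on $[0,T]\times\R^n$ for some $c>0$ and
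$k\ge1$. These assumptions imply ours, so Theorem \ref{main} contains that
result. No sign condition is imposed on the matrices $Q_t$ themselves.
\end{rk}

\subsection{Hypoelliptic Ornstein--Uhlenbeck equations}
Let $B$ and $Q$ be real $n\times n$ matrices, with $Q$ symmetric and positive
semidefinite. Let $P=QD_x\cdot D_x+Bx\cdot\nabla_x$, with its maximal domain in
$L^2(\R^n)$. For a measurable set $\omega\subset\R^n$, consider
\begin{equation}\label{EP}\tag{$E_P$}
\partial_tf+Pf=h\,\one_\omega,\qquad f(0,\cdot)=f_0\in L^2(\R^n).
\end{equation}
We recover \cite[Corollary 2.4]{AM2}.

\begin{cor}\label{OU}
Assume the Kalman condition $\Rank[\sqrt Q,B\sqrt Q,\dots,B^{n-1}\sqrt Q]=n$.
Then \eqref{EP} is approximately null-controllable with uniform cost in time $T$
if and only if the family $(e^{tB}\omega)_{t\in[0,T]}$ satisfies \eqref{thick}.
\end{cor}

\subsection{Examples}
The following two examples describe the scope of \eqref{H}. They are not used in
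the proofs.

\begin{ex}[Rough or flat diffusion]
Let $Q_t=a(t)I_n$, where $a\ge0$ is integrable. Then \eqref{H} says that $a$
does not vanish almost everywhere on any interval $(t,T)$. Thus Theorem
\ref{main} applies to a diffusion that is switched on and off along a measurable
set of times, provided it is not off on a whole final interval. It also applies
to $a(t)=e^{-1/(T-t)}$, for which $A_t$ has no polynomial lower bound.
\end{ex}

\begin{ex}[Sharpness]
When the $Q_t$ are positive semidefinite, \eqref{H} cannot be weakened. Suppose
that $A_{t_0}v=0$ for some $t_0<T$ and some $v\neq0$. Let $\omega(t)$ be empty
for $t<t_0$, and equal to $S=\{x:\sin(x\cdot v)>0\}$ for $t\ge t_0$. Then
\eqref{thick} holds. For $t\ge t_0$ we have $A_tv=0$, so $U_t$ acts only in the
variables orthogonal to $v$ and commutes with $\one_S$. If $g\ne0$ vanishes on
$S$, then $U_tg$ vanishes on $\omega(t)$ for every $t$, whereas $U_0g\ne0$.
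Estimate \eqref{obs} below therefore fails, and so does controllability.
\end{ex}

\subsection{Strategy}
By duality (Proposition \ref{duality} in the appendix), the controllability
property in Theorem \ref{main} is equivalent to the weak observability estimate
\begin{multline}\label{obs}
\forall\varepsilon>0,\ \exists C>0,\ \forall g\in L^2(\R^n),\\
\|U_0g\|^2\le C\int_0^T\|U_tg\|^2_{L^2(\omega(t))}\dd t+\varepsilon\|g\|^2.
\end{multline}
Testing \eqref{obs} on the translates of one function gives \eqref{thick}.

For the converse, a direct compactness argument fails, because $U_0g$ may spread
out or escape to infinity. We therefore estimate the single number $(U_0g)(0)$,
which is a weakly continuous function of $g$. The error is measured in an $L^2$
norm with an integrable weight, so that its translates integrate to a multiple
of $\|g\|^2$. Compactness reduces this one-point estimate to showing that
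$K_t*g$ is nonzero almost everywhere when $g\neq0$. That can be checked
separately for each $t$, which is why no regularity in time is required.

\section{Reduction of the Ornstein--Uhlenbeck equations}

We deduce Corollary \ref{OU} from Theorem \ref{main}, using the same change of
coordinates as \cite{BEPS,AM2}. Set
\[
Q_t=e^{(T-t)B}Qe^{(T-t)B^T},\qquad
\omega(t)=e^{(T-t)B}\omega,\qquad
R_tg=g(e^{-(T-t)B}\,\cdot).
\]
Kolmogorov's formula for the semigroup (see \cite[Theorem 1.1]{AB}) states that
\[
e^{-\tau P}g=\exp\Big(-\int_0^\tau|\sqrt Qe^{sB^T}D_x|^2\dd s\Big)
\big[g(e^{-\tau B}\,\cdot)\big],\qquad\tau\ge0.
\]
In other words, $e^{-(T-t)P}=U_tR_t$. By Duhamel's formula, the final state of
\eqref{EP} is
\[
U_0R_0f_0+\int_0^TU_t\big(\one_{\omega(t)}R_th(t,\cdot)\big)\dd t.
\]
This is \eqref{mild} for the datum $R_0f_0$ and the control $R_th(t,\cdot)$. Each
$R_t$ is $e^{(T-t)\Tr(B)/2}$ times a unitary operator, so the controllability
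properties of \eqref{EP} and \eqref{EQ} are equivalent. Condition \eqref{thick}
is unchanged by $t\mapsto T-t$.

It remains to check \eqref{H}. Let $t<T$ and suppose that
\[
A_t\xi\cdot\xi=\int_0^{T-t}|\sqrt Qe^{sB^T}\xi|^2\dd s=0.
\]
Then $\sqrt Qe^{sB^T}\xi=0$ for $s\in[0,T-t]$. Differentiating at $s=0$ gives
$\sqrt Q(B^T)^j\xi=0$ for all $j\ge0$, and the Kalman condition forces $\xi=0$.
\qed

\section{Necessity of integral thickness}

We show that \eqref{obs} implies \eqref{thick}, by the translation argument of
\cite{EV,WWZZ,BEPS,AM2}. Let $g=\one_{[0,1]^n}$ and $u(t,\cdot)=K_t*g$. Then
$\|g\|=1$, $0<u\le1$ and $u\in L^2((0,T)\times\R^n)$. Let $C$ be the constant in
\eqref{obs} for $\varepsilon=\|U_0g\|^2/3>0$, and choose $r>0$ so large that
\[
C\int_0^T\!\!\int_{|y|\ge r}u(t,y)^2\dd y\dd t\le\varepsilon.
\]
For any $x\in\R^n$, estimate \eqref{obs} applied to $g(\cdot-x)$ gives
\[
3\varepsilon\le C\int_0^T\!\!\int_{\omega(t)}u(t,y-x)^2\dd y\dd t+\varepsilon
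\le C\int_0^T\Leb\big(\omega(t)\cap B(x,r)\big)\dd t+2\varepsilon.
\]
This is \eqref{thick} with $\gamma=\varepsilon/(CTV_r)$, a number that is then
necessarily at most $1$. \qed

\section{Gaussian convolution in a weighted space}\label{sec:weight}

Let $\cH$ be the Hilbert space $L^2(\R^n,e^{-|y|}\mathrm dy)$, which contains
$L^2(\R^n)$. For $g\in\cH$ and $(t,x)\in[0,T)\times\R^n$, put
\[
u_g(t,x)=\int_{\R^n}K_t(x-y)g(y)\dd y.
\]
Since $K_t$ is a Gaussian, the Cauchy--Schwarz inequality shows that the integral
converges absolutely and that
\begin{equation}\label{form}
g\mapsto u_g(t,x)\ \text{is a bounded linear form on }\cH
\text{ for each }(t,x)\in[0,T)\times\R^n.
\end{equation}
The function $u_g$ is continuous by dominated convergence, and
$u_g(t,\cdot)=U_tg$ when $g\in L^2(\R^n)$.

\begin{lem}\label{nonzero}
If $g\in\cH$ is nonzero, then $u_g\ne0$ almost everywhere in $(0,T)\times\R^n$.
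\end{lem}

\begin{proof}
Fix $t<T$ and let $\varphi(y)=e^{-A_t^{-1}y\cdot y/4}g(y)$. Expanding the
quadratic form in $K_t(x-y)$, we get
\[
u_g(t,x)=K_t(x)\,F\big(A_t^{-1}x/2\big),\qquad\text{where}\quad
F(z)=\int_{\R^n}e^{z\cdot y}\varphi(y)\dd y.
\]
By the Cauchy--Schwarz inequality, $e^{R|y|}\varphi(y)$ is integrable for every
$R>0$, so $F$ is entire on $\mathbb C^n$. It is not identically zero, because
$F(-i\xi)=\widehat\varphi(\xi)$ and $\varphi\ne0$. Its restriction to $\R^n$ is
therefore a nonzero real-analytic function, and vanishes only on a null set.
Hence $u_g(t,\cdot)\ne0$ almost everywhere, and Fubini's theorem concludes the
proof.
\end{proof}

\section{Sufficiency of integral thickness}\label{sec:suff}

\begin{lem}\label{key}
Let $r,\delta,\varepsilon>0$ and $Z=(0,T)\times B(0,r)$. There is $C>0$ such
that, for every measurable set $E\subset Z$ with $\Leb E\ge\delta$ and every
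$g\in\cH$,
\begin{equation}\label{local}
|u_g(0,0)|^2\le C\int_E|u_g|^2+\varepsilon\|g\|_{\cH}^2.
\end{equation}
\end{lem}

\begin{proof}
Suppose not. For each integer $j\ge1$, there are then $E_j\subset Z$ with
$\Leb E_j\ge\delta$ and $g_j$ with $\|g_j\|_{\cH}=1$ such that $u_j=u_{g_j}$
satisfies
\begin{equation}\label{contra}
|u_j(0,0)|^2>j^2\int_{E_j}|u_j|^2+\varepsilon.
\end{equation}
Along a subsequence, $g_j$ converges weakly in $\cH$ to some $g$. By
\eqref{form}, $u_j\to u_g$ at every point of $[0,T)\times\R^n$. In particular
$|u_g(0,0)|^2\ge\varepsilon$, so $g\ne0$. By Lemma \ref{nonzero}, it follows that
$e^{-j|u_j|^2}\to0$ almost everywhere in $Z$.

Now integrate over $E_j$ the inequality $1\le s+e^{-s}$, with $s=j|u_j|^2$, and
use \eqref{contra}:
\[
\delta\le j\int_{E_j}|u_j|^2+\int_Ze^{-j|u_j|^2}
\le\frac{|u_j(0,0)|^2}{j}+\int_Ze^{-j|u_j|^2}.
\]
Along the subsequence, the first term on the right tends to $0$ because
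$u_j(0,0)$ converges. So does the second, by dominated convergence. This
contradicts $\delta>0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume \eqref{thick}. Let $\varepsilon>0$, and let $C$ be given by Lemma
\ref{key} with $\delta=\gamma TV_r$. For each $x\in\R^n$, the set
$E=\{(t,y)\in Z:x+y\in\omega(t)\}$ has measure at least $\delta$. Given
$g\in L^2(\R^n)$, we apply \eqref{local} to this set and to $g(x+\cdot)$:
\[
|u_g(0,x)|^2\le
C\int_Z\one_{\omega(t)}(x+y)\,|u_g(t,x+y)|^2\dd t\dd y
+\varepsilon\int_{\R^n}|g(x+y)|^2e^{-|y|}\dd y.
\]
Integrating in $x$ and using Tonelli's theorem, we obtain
\[
\|U_0g\|^2\le CV_r\int_0^T\|U_tg\|^2_{L^2(\omega(t))}\dd t
+\varepsilon\Big(\int_{\R^n}e^{-|y|}\dd y\Big)\|g\|^2.
\]
Since $\varepsilon$ is arbitrary, this is \eqref{obs}.
\end{proof}

\begin{rk}
The constant obtained in \eqref{obs}, and hence the cost in \eqref{control},
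depends on the moving support only through $r$ and $\gamma$.
\end{rk}

\section{Appendix: weak observability}

The following duality is standard, see \cite[Lemma 3.4]{Mil}, \cite{TWX} and
\cite[Proposition 7.1]{AM2}. Its proof only requires the matrices $A_t$ to be
positive semidefinite.

\begin{prop}\label{duality}
Equation \eqref{EQ} is approximately null-controllable with uniform cost in time
$T$ if and only if \eqref{obs} holds.
\end{prop}

\begin{proof}
Write \eqref{mild} as $f(T,\cdot)=U_0f_0+Lh$. The operator
$L:L^2(\Omega)\to L^2(\R^n)$ is bounded, and $L^*g$ is the restriction to
$\Omega$ of $(t,x)\mapsto(U_tg)(x)$. The integral in \eqref{obs} is thus
$\|L^*g\|^2_{L^2(\Omega)}$.

Assume controllability. Given $g$, take $f_0=U_0g$ and a control $h$ satisfying
\eqref{control}. Then
\[
\|U_0g\|^2=\langle f(T,\cdot)-Lh,g\rangle
\le\big(\varepsilon\|g\|+\sqrt C\,\|L^*g\|_{L^2(\Omega)}\big)\|U_0g\|.
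\]
Hence $\|U_0g\|^2\le2C\|L^*g\|^2_{L^2(\Omega)}+2\varepsilon^2\|g\|^2$, which gives
\eqref{obs}.

Conversely, assume the inequality in \eqref{obs} with constants $\varepsilon$
and $C$. The self-adjoint operator $\Lambda=CLL^*+\varepsilon$ is coercive,
hence invertible. Given $f_0$, set $g=\Lambda^{-1}U_0f_0$ and $h=-CL^*g$, so that
$f(T,\cdot)=\varepsilon g$. By \eqref{obs},
\[
N^2:=C\|L^*g\|^2_{L^2(\Omega)}+\varepsilon\|g\|^2
=\langle\Lambda g,g\rangle=\langle f_0,U_0g\rangle\le\|f_0\|\,N.
\]
Therefore $N\le\|f_0\|$, which yields $\|h\|^2_{L^2(\Omega)}\le C\|f_0\|^2$ and
$\|f(T,\cdot)\|\le\sqrt\varepsilon\,\|f_0\|$. As $\varepsilon$ is arbitrary,
\eqref{control} follows.
\end{proof}

\end{document}
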